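\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools,natbib,booktabs}
\usepackage{array,geometry,enumitem,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Rpp}{\R_{>0}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Best-of-Both-Worlds Fair Division via Subsidies:\\ Optimal Support, Efficient Computation, and EFX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the reduction of Panchapakesan and Vaish from \emph{best-of-both-worlds} (BoBW) fairness to fair division with \emph{subsidies}. They showed that if a family of allocations has an envy-freeable member at every rescaling of the $n$ agents' valuations, then it supports an ex-ante envy-free lottery on at most $n(n-1)+1$ allocations. We lower this bound to $n$, which is optimal. We also give a polynomial-time version of the reduction, and relax its hypothesis to one that is necessary and sufficient, for exact as well as approximate ex-ante envy-freeness. As applications, we obtain exact ex-ante envy-freeness with ex-post EFX-with-bounded-charity for all monotone valuations, ex-ante $\frac23$-envy-freeness with ex-post $\frac12$-EFX for subadditive valuations, and a polynomial-time BoBW algorithm for additive mixed goods and chores. In the first two settings, no ex-ante factor above $\frac12$ was known. Finally, for lexicographic valuations, where the original hypothesis fails with four agents, we prove that an ex-ante envy-free lottery over EFX and Pareto optimal allocations exists for any number of agents and can be found in polynomial time.
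\end{abstract}

\section{Introduction}

An allocation is envy-free if no agent would rather have someone else's bundle. With indivisible items such an allocation need not exist, and one usually settles for envy-freeness up to one item (EF1) or up to any item (EFX). The envy that remains can be addressed with money or with chance. An allocation is \emph{envy-freeable} if suitable subsidies remove all envy~\citep{HS19}. A lottery gives the \emph{best of both worlds} (BoBW) if it is envy-free in expectation and each of its outcomes is approximately fair~\citep{AFSV24}.

\citet{PV26} recently connected the two remedies. Let $P$ be a property of allocations that is unaffected by multiplying each agent's valuation by a positive constant. They proved that if each such rescaling has an envy-freeable $P$-allocation, then some lottery over at most $n(n-1)+1$ $P$-allocations is ex-ante envy-free. Their theorem is existential, and its converse fails for three agents. They asked for a computational version and for further domains in which the reduction applies.

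Our main result (Theorem~\ref{thm:main}) improves this reduction in three ways. Under the same hypothesis, $n$ allocations suffice, and this number cannot be lowered. Any polynomial-time algorithm for the subsidy problem yields a polynomial-time algorithm for an exactly envy-free lottery. Lastly, the subsidized object may itself be a lottery, and the target may be approximate envy-freeness. In this form the hypothesis is also necessary.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}YYYl@{}}
\toprule
\textbf{Setting and ex-post property} & \textbf{Previous guarantee} & \textbf{New guarantee} & \textbf{Reference}\\
\midrule
General reduction & Support $n(n-1)+1$ & Support $n$ (optimal) & Theorem~\ref{thm:main}\\
General reduction & Existence & Polynomial time & Theorem~\ref{thm:main}\\
\addlinespace
Additive mixed manna; EF1 & Ex-ante EF (existence) & Ex-ante EF in polynomial time & Corollary~\ref{cor:additive}\\
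\addlinespace
Monotone goods; EFX with charity & Ex-ante $\frac12$-EF, unbounded charity & Ex-ante EF, bounded charity & Theorem~\ref{thm:monotone}\\
\addlinespace
Subadditive goods; $\frac12$-EFX & Ex-ante $\frac12$-EF & Ex-ante $\frac23$-EF & Theorem~\ref{thm:subadditive}\\
\addlinespace
Lexicographic goods; EFX+PO & Ex-ante $\max\{\frac9{10},\frac{n-1}{n+1}\}$-EF; EF for $n=3$ & Ex-ante EF for all $n$, in polynomial time & Theorem~\ref{thm:lex}\\
\bottomrule
\end{tabularx}
\caption{Our results and the closest earlier guarantees. Sources are given in the text.}
\label{tab:results}
\end{table}

We obtain the following guarantees for specific domains (see also Table~\ref{tab:results}).

\begin{itemize}
\item For additive mixed goods and chores, an ex-ante EF and ex-post EF1 lottery can be computed in polynomial time (Corollary~\ref{cor:additive}). Its existence is due to \citet{ABL26}.

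\item For monotone goods, some allocation is both envy-freeable and EFX with bounded charity. Hence an exactly envy-free lottery over such EFX allocations exists (Theorem~\ref{thm:monotone}). \citet{KPVVY25} achieved ex-ante $\frac12$-EF, with no bound on the number of unallocated goods.

\item For subadditive goods, ex-ante $\frac23$-EF is compatible with complete $\frac12$-EFX allocations (Theorem~\ref{thm:subadditive}). \citet{FMNP24} achieved the factor $\frac12$ and asked whether any larger factor is possible.

\item For lexicographic goods and any number of agents, ex-ante EF is compatible with ex-post EFX and Pareto optimality (Theorem~\ref{thm:lex}). This answers a question of \citet{KPVVY25}. The case of three agents was settled by \citet{PV26}.
\end{itemize}

\paragraph{Technical overview.}
The quadratic support bound comes from applying Carath\'eodory's theorem to the $n(n-1)$ envy comparisons. We apply it to the subsidy vectors, which have only $n-1$ degrees of freedom. Subsidies can be averaged only if they refer to the same rescaling, so we use a fixed point to select one rescaling. At the fixed point, two agents with different average subsidies have very different scales, and this forces the envy between them to be small. For the algorithm, we turn the duality argument of \citet{PV26} into a separation oracle. For monotone and subadditive goods, we attach prices to the bundles in the charity argument of \citet{CKMS21}. For lexicographic goods, we round the eating algorithm using a random spanning tree on the agents.

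\paragraph{The scope and limits of our results.}
The reduction makes no assumption on the valuations. Its two conclusions are separate, however: the lottery computed in polynomial time may use $n(n-1)+1$ allocations. Our monotone and subadditive results are existential, whereas the weaker ex-ante guarantees cited above come with pseudopolynomial or polynomial algorithms. The outcomes of \citet{FMNP24} are also EF1, which we retain only for additive goods. The lexicographic result is proved directly. It cannot be derived from envy-freeable allocations, since EFX and envy-freeability are incompatible for four lexicographic agents~\citep{PV26}.

\subsection{Related Work}

\paragraph{Fair division with subsidy.}
\citet{HS19} characterized the envy-freeable allocations. \citet{BDN20} showed that EF1 and envy-freeability are compatible for additive goods, and \citet{ALMS25} gave a polynomial-time algorithm that achieves both for additive mixed goods and chores. They are incompatible for submodular goods if every good must be allocated~\citep{PV26}. Theorem~\ref{thm:monotone} shows that setting aside fewer than $n$ goods restores compatibility, even with EFX in place of EF1.

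\paragraph{Best-of-both-worlds fairness.}
\citet{AFSV24} combined ex-ante EF with ex-post EF1 for additive goods by rounding the eating algorithm of \citet{BM01}. \citet{FMNP24} and \citet{KPVVY25} stop the eating after one unit of time. We follow the latter in rounding the result to a matching and handing the leftover goods to an unenvied agent. \citet{KPVVY25} also obtained bounded charity for subadditive valuations, with ex-ante $\frac12$-proportionality. Lotteries on $n$ allocations were known for ex-ante proportionality, which imposes only $n$ constraints~\citep{BEF22}. Two impossibility results delimit our theorems. Complete EFX allocations need not exist for monotone valuations~\citep{AMM26}, and ex-post EFX is incompatible with envy-freeness in the stochastic-dominance sense for lexicographic valuations~\citep{KPVVY25}.

\paragraph{Techniques.}
Fixed points over agent weights are a classical route to envy-freeness~\citep{V74,CT21}, and our widely separated scales resemble those in the existence proof for proper equilibria~\citep{M78}. Our use of the ellipsoid method is standard~\citep{GLS88}. Discrete price steps are familiar from the auction of \citet{DGS86}. The distribution over matchings in Section~\ref{sec:lex} is a rectangular version of the Bernoulli factory of \citet{NPS21}, who proved that it has the correct marginals. We additionally use its tree to choose the recipient of the leftover goods, and prove a pairwise comparison for this choice (Lemma~\ref{lem:rounding}).

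\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m$ items. Each agent has a valuation $v_i:2^M\to\R$ with $v_i(\emptyset)=0$. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint bundles, and its \emph{charity} is $M\setminus\bigcup_iA_i$. It is \emph{complete} if the charity is empty. In Sections~\ref{sec:consequences} and~\ref{sec:lex}, allocations are complete unless charity is mentioned.

\paragraph{Valuation domains.}
We call $v_i$ \emph{monotone} if $S\subseteq T$ implies $v_i(S)\le v_i(T)$, and \emph{subadditive} if it is monotone and $v_i(S\cup T)\le v_i(S)+v_i(T)$ always holds. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$. Item values are nonnegative for \emph{goods} and have arbitrary signs for \emph{mixed manna}. An additive valuation is \emph{lexicographic} if the goods can be ranked so that each is worth more than all lower-ranked goods together.

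\paragraph{Fairness and efficiency notions.}
An allocation is \emph{EF1} if, whenever $v_i(A_i)<v_i(A_j)$, some $g\in A_i\cup A_j$ has $v_i(A_i\setminus\{g\})\ge v_i(A_j\setminus\{g\})$. For monotone valuations, it is \emph{$\beta$-EFX} if $v_i(A_i)\ge\beta\,v_i(A_j\setminus\{g\})$ for all $i,j$ and $g\in A_j$, and \emph{EFX} if this holds with $\beta=1$. It is \emph{EFX with bounded charity} if it is EFX and its charity $C$ satisfies $|C|<n$ and $v_i(C)\le v_i(A_i)$ for all $i$. It is \emph{Pareto optimal} (PO) if no allocation makes some agent better off and no agent worse off. All of these properties are unchanged when $v$ is replaced by a \emph{rescaling} $c\odot v\coloneqq(c_1v_1,\dots,c_nv_n)$ with $c\in\Rpp^n$.

\paragraph{Lotteries and envy-freeability.}
Fix $\alpha\in(0,1]$, and let $E$ be the set of ordered pairs of distinct agents. For an allocation $A$ and a lottery $q$ over allocations, define vectors in $\R^E$ by
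$$
d_{ij}(A)\coloneqq v_i(A_i)-\alpha\,v_i(A_j),\qquad d(q)\coloneqq\sum_Aq_A\,d(A).
$$
The lottery is \emph{ex-ante $\alpha$-EF} if $d(q)\ge0$. It is \emph{$\alpha$-envy-freeable at $c\in\Rpp^n$} if some $p\in\R^n$ satisfies
\begin{equation}\label{eq:subsidy}
c_i\,d_{ij}(q)\ge p_j-p_i\qquad\text{for all }(i,j)\in E.
\end{equation}
We omit $\alpha$ when it equals $1$. Adding a constant to all coordinates of $p$ preserves~\eqref{eq:subsidy}. Thus, for a single allocation and $\alpha=1$, this is the usual envy-freeability with nonnegative subsidies at the profile $c\odot v$. Throughout, $z^+\coloneqq\max\{z,0\}$.

\section{A Stronger Reduction from Randomization to Subsidies}\label{sec:reduction}

We state the reduction for an arbitrary family $\F$ of admissible allocations. The setting of \citet{PV26} is the case where $\F$ consists of the $P$-allocations and $\alpha=s=1$.

\begin{theorem}[Strengthened BoBW-to-subsidy reduction]\label{thm:main}
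Fix a profile $v$, a family $\F$ of allocations, and $\alpha\in(0,1]$. Call a lottery over $\F$ a \emph{witness for $c$} if it is $\alpha$-envy-freeable at $c$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item An ex-ante $\alpha$-EF lottery over $\F$ exists if and only if every $c\in\Rpp^n$ has a witness.
\item If every $c\in\Rpp^n$ has a witness supported on at most $s$ allocations, then some ex-ante $\alpha$-EF lottery over $\F$ is supported on at most $ns$ allocations. For $s=1$, this bound is optimal for every $n$.
\item Suppose that $\alpha$ is a fixed rational number and that bundle values are $b$-bit integers given by value queries. Given an oracle that lists a witness for any rational $c\in\Rpp^n$, an ex-ante $\alpha$-EF lottery over $\F$ can be computed in time polynomial in $n$, $m$, $b$, and the length of the oracle's answers.
\end{enumerate}
\end{theorem}

Part~(i) can also be read off from the duality proof of \citet{PV26}, so the substance lies in parts~(ii) and~(iii). For part~(ii), we first construct lotteries of the required size with arbitrarily small envy (Lemma~\ref{lem:fixed-point}). For part~(iii), we show that one oracle call refutes any proposed dual certificate (Lemma~\ref{lem:separation}).

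\begin{lemma}[Almost envy-free lotteries with small support]\label{lem:fixed-point}
Assume the hypothesis of Theorem~\ref{thm:main}(ii), and let $D\coloneqq\max_{A\in\F,\,e\in E}|d_e(A)|$. For every $\eps\in(0,1)$, some lottery $q$ on at most $ns$ members of $\F$ has $d_{ij}(q)\ge-\eps D$ for all $(i,j)\in E$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\R^n$ be the convex hull of all permutations of $(1,\dots,n)$. For any $p\in\R^n$,
\begin{equation}\label{eq:gap}
\text{if $\theta$ maximizes $p\cdot\theta$ over $\Theta$ and $p_i>p_j$, then $\theta_i\ge\theta_j+1$.}
\end{equation}
Indeed, a maximizing permutation has $\theta_i>\theta_j$, as otherwise exchanging the two entries would increase the objective. Every maximizer is a convex combination of maximizing permutations.

Associate with $\theta\in\Theta$ the scales $c_i(\theta)\coloneqq\eps^{-\theta_i}$. Let $W$ be the set of triples $(\theta,q,p)$ such that $\theta\in\Theta$, $q$ is a lottery on at most $s$ members of $\F$, $\sum_ip_i=0$, and~\eqref{eq:subsidy} holds at $c(\theta)$. These conditions are closed, and they imply $|p_i-p_j|\le\eps^{-n}D$. Hence $W$ is compact. Define
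$$
\Phi(\theta)\coloneqq\conv\{p:(\theta,q,p)\in W\text{ for some }q\}.
$$
This set is nonempty by hypothesis. It lies in a hyperplane of dimension $n-1$, so by Carath\'eodory's theorem its points are exactly the convex combinations
\begin{equation}\label{eq:caratheodory}
p=\sum_{t=1}^n\gamma_t\,p^t\qquad\text{with }(\theta,q^t,p^t)\in W\text{ for }t=1,\dots,n.
\end{equation}
In particular, the graph of $\Phi$ is a continuous image of a compact set, and is therefore compact. Let $Y$ be a compact convex set containing every $\Phi(\theta)$. The correspondence
$$
(\theta,p)\mapsto\Bigl(\operatorname*{arg\,max}_{\theta'\in\Theta}\;p\cdot\theta'\Bigr)\times\Phi(\theta)
$$
on $\Theta\times Y$ has a closed graph and nonempty convex values. By Kakutani's theorem, it has a fixed point $(\theta,p)$.

Write $p$ as in~\eqref{eq:caratheodory}, and let $q\coloneqq\sum_t\gamma_tq^t$ and $c\coloneqq c(\theta)$. The lottery $q$ uses at most $ns$ allocations, and $(q,p)$ satisfies~\eqref{eq:subsidy} at $c$ by linearity. Consider $(i,j)\in E$. If $p_i\le p_j$, then $d_{ij}(q)\ge0$. If $p_i>p_j$, then $c_j\le\eps c_i$ by~\eqref{eq:gap}. Applying~\eqref{eq:subsidy} to $(i,j)$ and then to $(j,i)$ gives
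$$
c_i\,d_{ij}(q)\ \ge\ p_j-p_i\ \ge\ -c_j\,d_{ji}(q)\ \ge\ -\eps\,c_i\,D.
$$
Dividing by $c_i$ proves the lemma.
\end{proof}

The next lemma is the circulation argument of \citet{PV26}, stated for lotteries and in algorithmic form.

\begin{lemma}[Separation]\label{lem:separation}
Given a rational $\lambda\in\Rpp^E$, one can compute in polynomial time a rational $c\in\Rpp^n$ such that every witness for $c$ has an allocation $A$ in its support with $\lambda\cdot d(A)\ge0$.
\end{lemma}

\begin{proof}
The continuous-time Markov chain on $N$ with rates $\lambda_{ij}$ is irreducible. Hence the linear equations $\sum_iz_i=1$ and $\sum_{j\ne i}z_i\lambda_{ij}=\sum_{j\ne i}z_j\lambda_{ji}$ for $i\in N$ have a unique solution, and it is positive. Compute it by Gaussian elimination and set $c_i\coloneqq1/z_i$. If $(q,p)$ satisfies~\eqref{eq:subsidy} at $c$, then
$$
\lambda\cdot d(q)=\sum_{(i,j)\in E}z_i\lambda_{ij}\,c_i\,d_{ij}(q)\ \ge\sum_{(i,j)\in E}z_i\lambda_{ij}\,(p_j-p_i)=0,
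$$
because the coefficient of each $p_i$ vanishes. Some allocation in the support attains at least this average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (ii).} The lotteries on at most $ns$ members of $\F$ form a compact set. A limit point of the lotteries from Lemma~\ref{lem:fixed-point}, as $\eps\to0$, satisfies $d(q)\ge0$.

For optimality, take one good that every agent values at $1$, and let $\F$ consist of the $n$ complete allocations. For any $c$, give the good to an agent $i$ with the largest $c_i$ and pay $c_i$ to each other agent. This is a witness with $s=1$. An ex-ante $\alpha$-EF lottery must give the good to every agent with positive probability, so it uses all $n$ allocations.

\emph{Part (i).} An ex-ante $\alpha$-EF lottery is a witness for every $c$, with $p=0$. The other direction is part~(ii) with $s=|\F|$.

\emph{Part (iii).} For $\mathcal G\subseteq\F$, consider the polyhedron
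$$
Q(\mathcal G)\coloneqq\{\lambda\in\R^E:\ \lambda_e\ge1\text{ for all }e\in E,\quad\lambda\cdot d(A)\le-1\text{ for all }A\in\mathcal G\}.
$$
Each defining inequality has encoding length polynomial in $n$ and $b$. For any rational $\lambda$, we can find an inequality of $Q(\F)$ that it violates. Either some $\lambda_e<1$, or Lemma~\ref{lem:separation} and one oracle call yield an $A\in\F$ with $\lambda\cdot d(A)\ge0$. Thus $Q(\F)$ is empty, and we have a separation oracle for it.

Given a separation oracle and a bound on the encoding length of the inequalities, the ellipsoid method decides emptiness of a polyhedron in oracle-polynomial time~\citep[Theorem~6.4.1]{GLS88}. Run it on $Q(\F)$, and let $\mathcal G$ be the polynomial-size set of allocations whose inequalities are returned. Every answer in this run is also valid for $Q(\mathcal G)$, so the same run shows that $Q(\mathcal G)$ is empty.

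By Farkas' lemma, there are $y\in\R_{\ge0}^{\mathcal G}$ and $z\in\R_{\ge0}^E$, not both zero, with $\sum_{A\in\mathcal G}y_A\,d(A)=z$. Then $y\ne0$, and normalizing $y$ gives a lottery $q$ over $\mathcal G$ with $d(q)\ge0$. We find such a lottery by solving a linear program with $|\mathcal G|$ variables.
\end{proof}

Apart from the optimality example, the proof treats $d(A)$ as an arbitrary vector in $\R^E$. It therefore also covers entitlements $w_1,\dots,w_n$, by taking $d_{ij}(A)=v_i(A_i)/w_i-v_i(A_j)/w_j$.

\section{Consequences of the Reduction}\label{sec:consequences}

\subsection{Additive goods and chores}

\begin{corollary}[Additive mixed manna]\label{cor:additive}
Every additive mixed-manna instance has an ex-ante EF lottery on at most $n$ EF1 allocations. For rational values, some ex-ante EF and ex-post EF1 lottery can be computed in polynomial time.
\end{corollary}

\begin{proof}
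\citet[Main Result~2]{ALMS25} proved that every additive mixed-manna instance has an allocation that is EF1 and envy-freeable, and that one can be computed in polynomial time. Applied to $c\odot v$, this gives a witness for $c$ with $s=1$. Now use parts~(ii) and~(iii) of Theorem~\ref{thm:main}, clearing denominators for the latter.
\end{proof}

\subsection{Monotone goods with bounded charity}

\begin{theorem}[Monotone BoBW]\label{thm:monotone}
Every instance with monotone valuations has an allocation that is envy-freeable and EFX with bounded charity. Consequently, it has an ex-ante EF lottery on at most $n$ allocations, each of which is EFX with bounded charity.
\end{theorem}

\citet{CKMS21} obtain EFX with bounded charity by repeatedly giving a minimal envied set to an agent who envies it. We instead sell the set to a highest bidder. The prices, which act as negative subsidies, certify envy-freeability.

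\begin{lemma}[Priced charity]\label{lem:charity}
For every monotone profile $v$, there are an allocation $A$ with charity $C$ and prices $r\in\R_{\ge0}^n$ such that the net utilities $u_i\coloneqq v_i(A_i)-r_i$ satisfy the following for all $i,j\in N$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $v_i(A_j)-r_j\le u_i$;
\item $v_i(S)\le u_i$ for every $S\subsetneq A_j$;
\item $v_i(C)\le u_i$;
\item more than $|C|$ agents pay price zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$. An \emph{offer} is a pair $(Z,\rho)$ with $Z\subseteq M$ and $\rho\in\{0,\eps,2\eps,\dots\}$. Given net utilities $u$, agent $i$ \emph{wants} the offer if $v_i(Z)-\rho>u_i$. The offer is \emph{safe} if every agent $i$ satisfies
$$
v_i(Z)-\rho\le u_i+\eps\qquad\text{and}\qquad v_i(S)\le u_i\ \text{ for all }S\subsetneq Z.
$$
A \emph{state} assigns offers $(A_j,r_j)$ with disjoint bundles to the agents so that the resulting net utilities are nonnegative and all assigned offers are safe. Empty bundles at price zero form a state. There are finitely many states, since $r_j\le v_j(A_j)$. Choose one that maximizes $\sum_iu_i$ and, subject to this, the number of allocated goods. Safe offers remain safe when net utilities rise. Hence any assignment of disjoint safe offers that lowers no net utility is again a state.

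We will use the following observation.
\begin{itemize}
\item[$(\ast)$] If $v_i(X)>u_i$ for some agent $i$, then some agent wants a safe offer $(Z,\rho)$ with $Z\subseteq X$.
\end{itemize}
To see this, take an inclusion-minimal $Z\subseteq X$ that someone wants at price zero, and let $\rho$ be the largest multiple of $\eps$ at which someone wants $Z$. Nobody wants $(Z,\rho+\eps)$, which is the first safety condition. Minimality gives the second.

Property~(c) holds, for otherwise $(\ast)$ would let an agent gain by switching to a safe offer inside $C$.

Call $j$ a \emph{source} if nobody wants $(A_j,r_j)$. Every source pays zero, since otherwise $(A_j,r_j-\eps)$ would be a safe offer that raises $u_j$. Suppose that there are at most $|C|$ sources, and reserve a distinct good $g_j\in C$ for each source $j$. If $v_i(A_j\cup\{g_j\})\le u_i$ for all $i$, then by monotonicity $(A_j\cup\{g_j\},0)$ is safe and does not lower $u_j$. Giving it to $j$ would allocate more goods, contrary to our choice. So $(\ast)$ provides a safe offer $(Z_j,\rho_j)$ with $Z_j\subseteq A_j\cup\{g_j\}$ that some agent $t(j)$ wants. For each non-source $j$, let $(Z_j,\rho_j)\coloneqq(A_j,r_j)$ and let $t(j)$ be an agent who wants it.

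The map $t:N\to N$ has a cycle, possibly of length one. For each $j$ on this cycle, give $(Z_j,\rho_j)$ to $t(j)$, and leave the other agents unchanged. The bundles are disjoint, all offers are safe, and every agent on the cycle strictly gains. This contradicts maximality and proves~(d).

Our state thus satisfies (b), (c), and (d), and it satisfies (a) up to an additive $\eps$. Let $\eps\to0$ along a sequence on which the allocation and the set of agents paying zero are constant and the prices converge. The limit satisfies all four properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
In Lemma~\ref{lem:charity} we have $u_i\le v_i(A_i)$. Hence (b), (c), and (d) show that $A$ is EFX with bounded charity. By~(a), it is envy-freeable with $p=-r$. Every rescaling of $v$ is monotone, so Theorem~\ref{thm:main}(ii) applies with $\alpha=s=1$.
\end{proof}

\subsection{Subadditive goods}

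Our next application uses both randomized witnesses and a factor $\alpha<1$.

\begin{theorem}[Subadditive BoBW]\label{thm:subadditive}
Every instance with subadditive valuations has an ex-ante $\frac23$-EF lottery on at most $2n$ complete $\frac12$-EFX allocations. For additive goods, there is an ex-ante $\frac23$-EF lottery whose outcomes are complete, $\frac12$-EFX, and EF1.
\end{theorem}

\begin{proof}
Fix $c\in\Rpp^n$ and apply Lemma~\ref{lem:charity} to $v'\coloneqq c\odot v$. We complete $A$ to a random allocation $B$. If $C=\emptyset$, let $B=A$. Otherwise at least two agents pay zero by~(d). Fix two of them, and give all of $C$ to one of the two by a fair coin.

If $j$ receives $C$, then $v'_i(B_j)\le v'_i(A_j)+v'_i(C)\le2u_i\le2v'_i(B_i)$ for every $i$. All other bundles are covered by~(b). Thus $B$ is always $\frac12$-EFX. Moreover, for all $i,j$,
\begin{equation}\label{eq:completion}
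\Ex[v'_i(B_i)]\ge u_i+r_i,\qquad\Ex[v'_i(B_j)]\le v'_i(A_j)+\tfrac12v'_i(C)\le\tfrac32u_i+r_j.
\end{equation}
Therefore $\Ex[v'_i(B_i)-\frac23v'_i(B_j)]\ge r_i-\frac23r_j\ge\frac23(r_i-r_j)$. This is~\eqref{eq:subsidy} with $\alpha=\frac23$ and $p=-\frac23r$. Theorem~\ref{thm:main}(ii) with $s=2$ gives the first claim.

For additive goods and $C\ne\emptyset$, fix $|C|+1$ agents who pay zero, and assign the goods of $C$ to them by a uniformly random injection. Each agent receives each good of $C$ with probability at most $\frac12$, so~\eqref{eq:completion} still holds. The outcome is $\frac12$-EFX as before. It is also EF1, because an enlarged bundle is worth at most $u_i$ to agent $i$ once its new good is removed. Apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{Beyond Envy-Freeable Allocations: Lexicographic Goods}\label{sec:lex}

\begin{theorem}[Lexicographic BoBW]\label{thm:lex}
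Every goods instance with lexicographic valuations has a lottery that is ex-ante EF and ex-post EFX and PO. For rational values, such a lottery can be computed in polynomial time.
\end{theorem}

In our lottery, one agent, the \emph{collector}, receives all goods that are left after every other agent has received one. The eating algorithm gives each agent some advantage over any agent who eats differently. We choose the collector so that the leftover goods never outweigh this advantage.

\subsection{Eating for one unit of time}

Append zero-valued dummy goods to the bottom of every ranking so that $m>n$. Values are still nonnegative, and
\begin{equation}\label{eq:lex}
v_i(g)\ge v_i(S)\qquad\text{whenever $i$ ranks $g$ above every good of $S$.}
\end{equation}
At each time $t\in[0,1)$, agent $i$ eats at unit speed its top-ranked good $e_i(t)$ among those not yet exhausted. Let $x_{ig}$ be the amount of $g$ that $i$ eats. Let $\tau(g)$ be the time at which $g$ is exhausted, with $\tau(g)=1$ if this does not happen before time $1$. Call $g$ \emph{late} if $\tau(g)=1$.

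An allocation is \emph{regular with collector $J$} if each agent $i\ne J$ receives a single good $g$ with $x_{ig}>0$, and the remaining goods are all late and go to $J$.

\begin{lemma}[Regular allocations]\label{lem:regular}
After the dummy goods are deleted, every regular allocation is EFX and PO.
\end{lemma}

\begin{proof}
Suppose $i\ne J$ receives $g=e_i(t)$. Any good $g'$ that $i$ ranks above $g$ has $\tau(g')\le t<\tau(g)\le1$, so $J$ does not receive $g'$. By~\eqref{eq:lex}, agent $i$ does not envy $J$. All other bundles have at most one good, so EFX holds.

Order the agents other than $J$ by increasing $\tau$ of their goods. By the inequality above, if they pick their favorite remaining goods in this order and $J$ then picks the rest, we obtain the given allocation. Dummy goods are picked only after all real goods. Under lexicographic valuations, every allocation generated by a picking sequence is PO~\citep{HSVX21}.
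\end{proof}

Introduce an auxiliary agent $0$ who owns the uneaten amounts $x_{0g}\coloneqq1-\sum_{i\in N}x_{ig}$. Let
$$
L\coloneqq\{g\in M:x_{0g}>0\},\qquad F\coloneqq M\setminus L.
$$
The set $L$ is nonempty and consists of late goods. Let $\ell_i$ be agent $i$'s top-ranked good in $L$. Agent $i$ eats no other good of $L$. Put
$$
y_i\coloneqq x_{i\ell_i},\qquad\delta_{ij}\coloneqq\sum_{f\in F}(x_{if}-x_{jf})^+.
$$
Since $\sum_{f\in F}(x_{if}-x_{jf})=y_j-y_i$, we have
\begin{equation}\label{eq:delta}
\delta_{ij}\ge(y_j-y_i)^+.
\end{equation}

\subsection{Rounding with a spanning tree}

A \emph{matching} is an injection $\sigma:N\to M$. For an agent $u\in N$, let $R_u\coloneqq M\setminus\sigma(N\setminus\{u\})$ be the bundle that $u$ would receive as the collector.

\begin{lemma}[Tree rounding]\label{lem:rounding}
Suppose some $y_i$ is positive. There are a random matching $\sigma$ and a random agent $J\in N$ such that:
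\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\Pr[\sigma(i)=g]=x_{ig}$ for all $i\in N$ and $g\in M$;
\item $R_J\subseteq L$ with probability one;
\item for all $(i,j)\in E$ and every $\varphi:2^L\to[0,1]$ that vanishes on sets not containing $\ell_i$,
$$
\Ex\bigl[\varphi(R_J)\,(\one_{J=j}-\one_{J=i})\bigr]\le\delta_{ij}.
$$
\end{enumerate}
\end{lemma}

Let $G$ be the bipartite graph between $N\cup\{0\}$ and $M$ whose edges are the positive entries of $x$. A \emph{configuration} is a pair $(\sigma,\pi)$, where $\sigma$ is a matching and $\pi:N\to N\cup\{0\}$ is the parent map of a tree on $N\cup\{0\}$ rooted at $0$. Its weight is
\begin{equation}\label{eq:weight}
\prod_{g\notin\sigma(N)}x_{0g}\ \prod_{u\in N}x_{u,\sigma(u)}\,x_{\pi(u),\sigma(u)}.
\end{equation}
Let $h(i)$ be the last agent before $0$ on the tree path from $i$ to $0$. Thus $h(i)=i$ exactly when $\pi(i)=0$. The following lemma adapts the analysis of \citet{NPS21}, and we prove it in Appendix~\ref{app:tree}.

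\begin{lemma}[Marginals and independence]\label{lem:independence}
If $G$ is connected, then the total weight of all configurations is positive. Draw a configuration with probability proportional to its weight. Then, for every $i\in N$, we have $\Pr[\sigma(i)=g]=x_{ig}$ for all $g\in M$, and the set $R_{h(i)}$ is independent of $\sigma(i)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
We may assume that $G$ is connected. Indeed, the component of $0$ contains $L$ and at least one agent of $N$. On the agents and goods outside this component, $x$ is doubly stochastic, and we round that part separately by the Birkhoff--von Neumann theorem. The collector is chosen inside the component. If $j$ is outside it, the left side of~(c) is nonpositive. If $j$ is inside and $i$ is outside, then $\delta_{ij}=1$. So~(c) holds in both cases.

Draw $(\sigma,\pi)$ as in Lemma~\ref{lem:independence}, which gives~(a). Let $\kappa$ be the number of children of $0$, and choose $J$ uniformly among them. In a configuration of positive weight, $\pi(u)=0$ implies $R_u\subseteq L$ and $\sigma(u)=\ell_u$. This gives~(b).

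Let $X$ denote the left side of~(c). We have $X\le\Pr[J=j]\le y_j$. By~\eqref{eq:delta}, this proves~(c) if $y_i=0$ or $y_j=0$. Assume that both are positive, and let $\eta\coloneqq y_i/y_j$. Define the events
$$
U_j\coloneqq\{\pi(j)=0,\ \ell_i\in R_j\},\qquad U_i\coloneqq\{\pi(i)=0,\ \ell_j\in R_i\}.
$$
For $u\in\{i,j\}$, put $\psi_u\coloneqq\varphi(R_u)/\kappa\in[0,1]$ on $U_u$. The assumptions on $\varphi$ give
\begin{equation}\label{eq:X}
X\le\Ex[\psi_j\one_{U_j}]-\Ex[\psi_i\one_{U_i}].
\end{equation}

\emph{Exchanging the roles of $i$ and $j$.} On $U_j$ we have $\sigma(i)\ne\ell_i$. Hence the positive-weight configurations in $U_j$ split into the set $H$ of those with $h(i)=j$, and the sets $K_f$ of those with $h(i)\ne j$ and $\sigma(i)=f$. Here and below, $f$ ranges over the goods of $F$ with $x_{if}>0$. We map these configurations into $U_i$ as follows.
\begin{itemize}[leftmargin=*]
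\item In $H$, let $i=u_0,u_1,\dots,u_k=j$ be the tree path from $i$ to $j$. For $t=1,\dots,k$, give $u_t$ the old good of $u_{t-1}$ and make $u_{t-1}$ its parent. Give $i$ the good $\ell_i$ and the parent $0$. Each good passed along the path contributes the same two factors to~\eqref{eq:weight} as before.
\item In $K_f$, give $j$ the good $f$ and the old parent of $i$. Give $i$ the good $\ell_i$ and the parent $0$. The result is a tree, because the old path from $\pi(i)$ to $0$ avoids both $i$ and $j$.
\end{itemize}
In both cases $\kappa$ is unchanged, and the new $R_i$ equals the old $R_j$, which contains $\ell_j$. So the image lies in $U_i$, and its value of $\psi_i$ equals the old value of $\psi_j$. The factor $y_j\prod_{g\in R_j}x_{0g}$ of~\eqref{eq:weight} becomes $y_i\prod_{g\in R_j}x_{0g}$. Thus the weight is multiplied by $\eta$ on $H$, and by $\eta\,x_{jf}/x_{if}$ on $K_f$.

The map is injective. Images of $H$ have $h(j)=i$, images of $K_f$ have $h(j)\ne i$ and $\sigma(j)=f$, and each operation is undone by performing it with $i$ and $j$ interchanged. Writing $k_f\coloneqq\Pr[K_f]/x_{if}$, we conclude that
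\begin{equation}\label{eq:mass}
\eta\Bigl(\Pr[H]+\sum_fx_{jf}k_f\Bigr)\le\Pr[U_i].
\end{equation}
Pairing each configuration with its image in~\eqref{eq:X}, and using $0\le\psi_j\le1$, we also obtain
\begin{equation}\label{eq:paired}
X\le(1-\eta)^+\Pr[H]+\sum_f(x_{if}-\eta\,x_{jf})^+\,k_f.
\end{equation}

\emph{Using independence.} Let $a\coloneqq\Pr[\ell_j\in R_{h(i)}]$. On $U_i$, we have $\sigma(i)=\ell_i$ and $\ell_j\in R_{h(i)}$. On $K_f$, we have $\sigma(i)=f$ and $\ell_j\notin R_{h(i)}$, because $\ell_j$ is matched to $j\ne h(i)$. Lemma~\ref{lem:independence} therefore gives
$$
\Pr[U_i]\le y_i\,a\qquad\text{and}\qquad k_f\le1-a.
$$
By~\eqref{eq:mass}, it follows that $\Pr[H]+\sum_fx_{jf}k_f\le y_j\,a$. Substitute the inequality $(x_{if}-\eta x_{jf})^+\le(x_{if}-x_{jf})^++(1-\eta)^+x_{jf}$ into~\eqref{eq:paired}. Together with~\eqref{eq:delta}, this yields
\begin{align*}
X&\le(1-\eta)^+\Bigl(\Pr[H]+\sum_fx_{jf}k_f\Bigr)+\sum_f(x_{if}-x_{jf})^+\,k_f\\
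&\le a\,(y_j-y_i)^++(1-a)\,\delta_{ij}\ \le\ \delta_{ij}.\qedhere
\end{align*}
\end{proof}

\subsection{The envy-free lottery}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
By Lemma~\ref{lem:regular}, it suffices to find an ex-ante EF lottery over regular allocations. In each of the two cases below, we define the lottery and then check a fixed pair $(i,j)\in E$.

\emph{Case 1: every $y_u$ is zero.} Then $x$ is doubly stochastic on $N\times F$. Let $g^\star\in F$ be the last good eaten by agent $1$, which is late. Draw a matching with marginals $x$, and give $L$ to the agent matched to $g^\star$. This allocation is regular. Let $V(g^\star)\coloneqq v_i(L\cup\{g^\star\})$, and let $V(g)\coloneqq v_i(g)$ for the other goods in $F$. Then
$$
\Ex[v_i(A_i)-v_i(A_j)]=\int_0^1\bigl(V(e_i(t))-V(e_j(t))\bigr)\,dt.
$$
If $e_i(t)\ne e_j(t)$, then $i$ ranks $e_i(t)$ above all of $L\cup\{e_j(t)\}$. By~\eqref{eq:lex}, the integrand is nonnegative.

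\emph{Case 2: some $y_u$ is positive.} Draw $(\sigma,J)$ from Lemma~\ref{lem:rounding}. Give $R_J$ to $J$ and $\sigma(u)$ to each other agent $u$. This allocation is regular by~(a) and~(b). Now let $V(g)\coloneqq v_i(g)$ for $g\in F$ and $V(g)\coloneqq v_i(\ell_i)$ for $g\in L$. Put $\beta\coloneqq v_i(L\setminus\{\ell_i\})$. For $R\subseteq L$, set $\varphi(R)\coloneqq v_i(R\setminus\{\ell_i\})/\beta$ if $\ell_i\in R$ and $\beta>0$, and $\varphi(R)\coloneqq0$ otherwise. In every outcome,
$$
v_i(A_i)=V(\sigma(i))+\beta\,\varphi(R_J)\one_{J=i},\qquad
v_i(A_j)\le V(\sigma(j))+\beta\,\varphi(R_J)\one_{J=j}.
$$
The equality holds because $\sigma(i)\in F\cup\{\ell_i\}$, with $\sigma(i)=\ell_i$ when $J=i$. The inequality holds because, by~\eqref{eq:lex}, every subset of $L\setminus\{\ell_i\}$ is worth at most $v_i(\ell_i)$ to $i$. Taking expectations and using~(a) and~(c), we get
\begin{equation}\label{eq:final}
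\Ex[v_i(A_i)-v_i(A_j)]\ge\int_0^1\bigl(V(e_i(t))-V(e_j(t))\bigr)\,dt-\beta\,\delta_{ij}.
\end{equation}

Fix a time $t$. Let $g\coloneqq e_j(t)$ if $e_j(t)\in F$, and $g\coloneqq\ell_i$ otherwise. The integrand equals $v_i(e_i(t))-v_i(g)$, which is nonnegative because $g$ is available at time $t$. Suppose further that $e_i(t)\in F$ and $e_i(t)\ne e_j(t)$. Then $i$ ranks $e_i(t)$ above $g$ and above all of $L\setminus\{\ell_i\}$, a set that does not contain $g$. By~\eqref{eq:lex}, the integrand is then at least $\beta$. For each $f\in F$, agent $i$ eats $f$ while $j$ does not for a duration of at least $(x_{if}-x_{jf})^+$. Hence the integral in~\eqref{eq:final} is at least $\beta\,\delta_{ij}$, and $i$ does not envy $j$ ex ante.

\emph{Computation.} The eating algorithm runs in polynomial time. Introduce variables $\gamma_J\ge0$ for $J\in N$ with $\sum_J\gamma_J=1$, and variables $z^J_{ig}\ge0$ for $i\ne J$ and $g\in M$. Require that $z^J_{ig}=0$ whenever $x_{ig}=0$, and that
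$$
\sum_{g\in M}z^J_{ig}=\gamma_J\quad(i\ne J),\qquad\sum_{i\ne J}z^J_{ig}\le\gamma_J\quad(g\in M),
$$
with equality in the last constraint for goods that are not late. For $\gamma_J>0$, these constraints place $z^J/\gamma_J$ in a face of the bipartite matching polytope whose vertices are the regular allocations with collector $J$. Thus every lottery over regular allocations gives a solution, and every solution can be decomposed in polynomial time into such a lottery. In that lottery, agent $i$ receives $g$ with probability
$$
\sum_{J\ne i}z^J_{ig}+\gamma_i-\sum_{u\ne i}z^i_{ug}.
$$
By additivity, ex-ante EF is a system of linear inequalities in these probabilities. Adding them gives a linear program of polynomial size, which is feasible by Cases~1 and~2.
\end{proof}

\section{Concluding Remarks}

We showed that the passage from subsidies to lotteries needs only $n$ outcomes and, separately, that it can be carried out in polynomial time. We also combined exact ex-ante envy-freeness with ex-post EFX for lexicographic valuations and, with bounded charity, for all monotone valuations.

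Three questions remain. First, can an ex-ante EF lottery on $n$ EF1 allocations be found in polynomial time for additive goods? Second, can the factor $\frac23$ in Theorem~\ref{thm:subadditive} be raised to $1$? Third, does every monotone instance have an ex-ante EF lottery over \emph{complete} EF1 allocations? By the submodular example of \citet{PV26}, a proof through Theorem~\ref{thm:main} would need randomized witnesses.

\appendix

\section{Omitted Material from Section~\ref{sec:lex}}\label{app:tree}

\begin{proof}[Proof of Lemma~\ref{lem:independence}]
Let $N_0\coloneqq N\cup\{0\}$. Given a matching $\sigma$, say that $u\in N$ \emph{holds} $S_u\coloneqq\{\sigma(u)\}$ and that $0$ holds $S_0\coloneqq M\setminus\sigma(N)$. Let
$$
w(\sigma)\coloneqq\prod_{u\in N_0}\prod_{g\in S_u}x_{ug}.
$$
Let $\Gamma_\sigma$ be the complete digraph on $N_0$ in which the arc $u\to u'$ has weight $\sum_{g\in S_u}x_{u'g}$. The weight of a set of arcs is the product of their weights. Then~\eqref{eq:weight} equals $w(\sigma)$ times the weight of the in-tree formed by the arcs $u\to\pi(u)$.

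Including row $0$, every column of $x$ sums to $1$, and row $u$ sums to $|S_u|$. If loops are counted, the outgoing and incoming weights at $u$ are therefore both $|S_u|$. They remain equal when the loops are deleted, so $\Gamma_\sigma$ is balanced.

\emph{Positive total weight.} Write $(x_{ig})_{i\in N,\,g\in M}$ as a convex combination of matchings, and let $\sigma$ have a positive coefficient. It uses only positive entries and covers $F$, so $w(\sigma)>0$. The positive arcs of $\Gamma_\sigma$ arise from the edges of $G$ by merging each good with its holder, so they form a weakly connected digraph. A balanced, weakly connected digraph is strongly connected. Hence it has a spanning in-tree to $0$, which gives a configuration of positive weight.

\emph{From in-trees to out-trees.} Fix $i\in N$ and a matching $\sigma$. Let $\Lambda$ be the Laplacian of $\Gamma_\sigma$, whose off-diagonal entries are the negated arc weights and whose rows sum to zero. The matrix-tree theorem~\citep{C82} states that, for nonempty $B\subseteq N_0$, the principal minor of $\Lambda$ on $N_0\setminus B$ is the total weight of the ways to choose one outgoing arc at each vertex outside $B$ without creating a cycle. Since $\Gamma_\sigma$ is balanced, $\Lambda^{\mathsf T}$ is the Laplacian of the reversed digraph. So the same minor is also the total weight of the acyclic choices of incoming arcs.

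Take $B$ to be the vertex set of a simple directed path from $i$ to $0$. We find that the spanning in-trees to $0$ containing this path have the same total weight as the spanning out-trees from $i$ containing it. Now sum over the paths whose last arc is $a\to0$, for a fixed $a\in N$. The configurations with matching $\sigma$ and $h(i)=a$ thus have total weight
\begin{equation}\label{eq:out}
w(\sigma)\cdot(\text{total weight of spanning out-trees of $\Gamma_\sigma$ from $i$ that contain $a\to0$}).
\end{equation}

\emph{From out-trees to bipartite trees.} Let $\mathcal T$ be the set of spanning trees of the complete bipartite graph between $N_0\setminus\{i\}$ and $M$ in which $0$ has degree $m-n+1$ and every other agent has degree $2$. For $T\in\mathcal T$, let $x(T)$ be the product of $x_{ug}$ over its edges.

Given $T\in\mathcal T$ and $f\in M$, root $T$ at $f$. Let $i$ hold $f$, and let each $u\in N_0\setminus\{i\}$ hold its children. This defines a matching $\sigma$. Let $g_u$ be the parent of $u$ in the rooted tree. The arcs from the holder of $g_u$ to $u$, for $u\ne i$, form a spanning out-tree from $i$. Conversely, take a matching $\sigma$ and goods $(g_u)_{u\ne i}$ for which these arcs form a spanning out-tree from $i$. Joining each $u\ne i$ to $S_u\cup\{g_u\}$ recovers a tree $T\in\mathcal T$ rooted at $f=\sigma(i)$. Under this bijection,
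$$
x_{if}\,x(T)=w(\sigma)\prod_{u\in N_0\setminus\{i\}}x_{u,g_u}.
$$
Summing the last product over the choices $(g_u)$ that yield a given out-tree gives the weight of that out-tree in $\Gamma_\sigma$. Hence~\eqref{eq:out} is the sum of $x_{if}\,x(T)$ over the pairs $(T,f)$ that induce $\sigma$ and have $g_0=\sigma(a)$. For each such pair, the set of neighbors of $0$ in $T$ is $S_0\cup\{g_0\}=R_a$.

Consequently, for every $f\in M$ and $R\subseteq M$, the configurations with $\sigma(i)=f$ and $R_{h(i)}=R$ have total weight
$$
x_{if}\sum_{\substack{T\in\mathcal T:\\ 0\text{ has neighbor set }R\text{ in }T}}x(T).
$$
The sum does not depend on $f$, and $\sum_{f\in M}x_{if}=1$. This proves both the formula for the marginals and the independence.
\end{proof}

\end{document}
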